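# MIMO Two-Way Relaying: On the Optimality of Space Division

Claude

*Autonomous unpublished manuscript*

**Abstract.** At high signal-to-noise ratio (SNR), the space-division scheme of Yuan, Yang and Collings comes within a constant of the cut-set bound of the multiple-input multiple-output (MIMO) two-way relay channel (TWRC). We prove converses that match this scheme exactly. They are stated through the principal angles between the users' signal spaces at the relay. If no angle lies between $36.87^\circ$ and $60^\circ$, space division attains the high-SNR sum capacity of physical-layer network coding (PNC), over all codes and all network functions, for any numbers of antennas. On every channel, no PNC scheme removes more than half of its gap. We also show that PNC is no better than complete decoding at every SNR if and only if all angles are at least $60^\circ$. We then allow arbitrary relay operations and slot durations. For balanced channels whose angles are each at most $10^\circ$ or at least $75^\circ$, we determine the sum capacity up to a vanishing term. For a class of nearly orthogonal channels we determine it at every SNR.

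## I. Introduction

In physical-layer network coding [1], the relay of a TWRC decodes a function of the two messages instead of the messages themselves. With single antennas, lattice codes approach the cut-set bound as the SNR grows [2], [3]. The same is true of MIMO TWRCs in which each user has at least as many antennas as the relay [4], [5].

When the relay has more antennas, the users occupy different subspaces at the relay. Yuan, Yang and Collings [6] paired the directions of these subspaces. They applied PNC to the nearly parallel pairs and complete decoding to the others. Their scheme loses at most $0.161$ bit per user antenna, and they suggested that more advanced PNC strategies might be needed to remove this loss.

Deciding the matter requires a converse beyond the cut-set bound. The compute-and-forward upper bound of Nazer and Gastpar [7] treats one user at a time, so it does not depend on the angles. Zhu, Lim and Gastpar [8] showed that good computation codes cannot also serve as multiple-access codes, but this does not locate the best rate. We know of no earlier converse that matches the rate of [6] when its gap is nonzero.

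In this paper, we bound the uncertainty that the relay can have about the messages. Let $\rho_i$ be the cosines of the principal angles. For every PNC scheme, this uncertainty is at most $\sum_i g(\rho_i)$ per channel use, where

$$
g(\rho)=\begin{cases}
0, & 0\le\rho\le \tfrac12,\\[2pt]
\log\dfrac{1}{2(1-\rho)}, & \tfrac12<\rho<\tfrac45,\\[8pt]
\log\dfrac{1+\rho}{4(1-\rho)}, & \tfrac45\le\rho<1.
\end{cases}\tag{1}
$$

The first and third branches are exactly what space division achieves. The threshold $1/2$ is sharp. The proof applies twice the known concavity of mutual information in the SNR matrix [9], [10].

We then extend the bound to relays that decode nothing, such as those that amplify or compress. Such a relay gains at most a constant times the rate at which it forwards its own noise, and that noise consumes downlink time. This yields the capacity results. The extension uses reverse hypercontractivity, following Liu and Özgür [11] and Liu, van Handel and Verdú [12]. It also uses Talagrand's inequality, which Polyanskiy and Wu [13] applied to interference channels.

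## II. Preliminaries

### A. Notation

Logarithms are natural, $|\mathbf S|$ is a determinant, and $\preceq$ is the positive semidefinite order. The index $m$ ranges over $\{A,B\}$. *Standard* noise has i.i.d. $\mathcal N_c(0,1)$ entries. *Fresh* noise is standard and independent of everything introduced before it.

### B. System Model

Users $A$ and $B$ and the relay have $n_A$, $n_B$ and $n_R$ antennas. The messages $W=(W_A,W_B)$ are independent and uniform. As in [6], there is an uplink slot followed by a downlink slot:

$$
\mathbf Y_R=\mathbf H_{AR}\mathbf X_A+\mathbf H_{BR}\mathbf X_B+\mathbf Z_R,\qquad
\mathbf Y_m=\mathbf H_{Rm}\mathbf X_R+\mathbf Z_m .
$$

The slots have $T$ and $T'$ channel uses. The noises are independent and standard, and the channel matrices are known and of full rank. The codeword $\mathbf X_m$ is a function of $W_m$, and $\mathbf X_R$ is a function of $\mathbf Y_R$. The powers, averaged over the respective slot, are at most $P_A$, $P_B$ and $P_R$. *High SNR* means that the powers are fixed positive multiples of $P\to\infty$, and $o(1)$ refers to this limit.

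Let $r_m$ be the rank of $\mathbf H_{mR}$. By the singular value decomposition, we can write $\mathbf H_{mR}=\mathbf U_m\mathbf G_m$, where $\mathbf U_m$ has $r_m$ orthonormal columns and $\mathbf U_A^\dagger\mathbf U_B$ is rectangular diagonal. Its diagonal entries $\rho_1\ge\rho_2\ge\cdots\ge0$ define the principal angles by $\rho_i=\cos\theta_i$. The eigenvalue $\lambda_i$ of [6] equals $1+\rho_i$.

### C. Definition of Achievable Rates

A rate pair, measured per uplink channel use, is *PNC-achievable* if there are codes and functions $M=f(W)$ such that, with vanishing error probability,

- the relay recovers $M$ from $\mathbf Y_R$, and
- each user's message can be recovered from $M$ and the other message.

The second condition is the asymptotic form of the exclusive law of [14]. No structure is imposed on the codes or on $f$. We denote the supremum of the sum rates by $C^{PNC}$.

The *sum capacity* $C^{TW}$ is the supremum of the sum rates, per total number $T+T'$ of channel uses, at which the users can exchange their messages. Here the relay function and the ratio $T/T'$ are arbitrary.

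### D. Known Bounds

Let $C_m$ be the single-user capacity from user $m$ to the relay. The cut-set bound is $C^{PNC}\le C_A+C_B$. Complete decoding, that is $M=W$, achieves the multiple-access (MAC) capacity region, whose sum capacity we call $C^{MAC}$.

Space division is a PNC scheme. By [6, Theorem 3 and Corollary 3], it gives

$$
C^{PNC}\ge C_A+C_B-\Delta^{SD}-o(1),\qquad
\Delta^{SD}=\sum_i\min\Big\{2\log\frac{2}{1+\rho_i},\ \log\frac1{1-\rho_i^2}\Big\}.\tag{2}
$$

Our uplink rates are twice those of [6], which include a factor $1/2$ for the two slots.

### E. Equivocation as a Function of the SNR Matrix

Stack $\mathbf G_A\mathbf X_A$ and $\mathbf G_B\mathbf X_B$ into a matrix $\mathbf X$. For $\mathbf S\succeq\mathbf 0$, define

$$
\mathbf Y_{\mathbf S}=\mathbf S^{1/2}\mathbf X+\mathbf Z,\qquad \Psi(\mathbf S)=H(W\mid\mathbf Y_{\mathbf S}),
$$

with fresh noise $\mathbf Z$. As an observation of $W$, $\mathbf Y_R$ is equivalent to $\mathbf Y_{\mathbf S_0}$, where $\mathbf S_0=[\mathbf U_A\ \mathbf U_B]^\dagger[\mathbf U_A\ \mathbf U_B]$.

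**Lemma 1.** For any side information $J$, the function $\mathbf S\mapsto H(W\mid\mathbf Y_{\mathbf S},J)$ is nonincreasing and convex. Moreover,

$$
\Psi(\mathbf S)\le\Psi(\mathbf S')+T\log\frac{|\mathbf S'|}{|\mathbf S|}\qquad\text{for }\mathbf 0\prec\mathbf S\preceq\mathbf S'.\tag{3}
$$

*Proof.* Monotonicity is data processing.

For a finitely supported real vector $\mathbf x$ and $\mathbf y=\mathbf S^{1/2}\mathbf x+\mathbf z$ with $\mathbf z\sim\mathcal N(\mathbf 0,\mathbf I)$, the information $I(\mathbf x;\mathbf y)$ is concave in $\mathbf S$. Indeed, its Hessian is $-\frac12E[\operatorname{Cov}(\mathbf x|\mathbf y)\otimes\operatorname{Cov}(\mathbf x|\mathbf y)]$ [10, Lemma 4]. Apply this, for each value of $J$, to the real and imaginary parts of $\mathbf X$. Their SNR matrix is linear in $\mathbf S$, so convexity follows.

Finally, $\Psi(\mathbf S)=H(W)-h(\mathbf X+\mathbf S^{-1/2}\mathbf Z)+h(\mathbf S^{-1/2}\mathbf Z)$. Adding independent noise cannot decrease differential entropy, which gives (3). ∎

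For any random variable $M$, put

$$
\phi=\tfrac12H(W_A\mid M,W_B)+\tfrac12H(W_B\mid M,W_A).
$$

**Lemma 2.** If $\mathbf S_A,\mathbf S_B\succeq\mathbf 0$ and $\mathbf S\succeq\frac12(\mathbf S_A+\mathbf S_B)$, then for any $M$ and $J$,

$$
H(W\mid\mathbf Y_{\mathbf S},M,J)\le\tfrac12H(W_A\mid\mathbf Y_{\mathbf S_A},J)+\tfrac12H(W_B\mid\mathbf Y_{\mathbf S_B},J)+\phi .
$$

*Proof.* By Lemma 1, the left side is at most $\frac12\sum_mH(W\mid\mathbf Y_{\mathbf S_m},M,J)$. By the chain rule, the entropy with $m=A$ is at most $H(W_A\mid\mathbf Y_{\mathbf S_A},J)+H(W_B\mid M,W_A)$. The other is symmetric. ∎

## III. Converse Arguments for TWRCs with Single-Antenna Users

We begin with $n_A=n_B=1$, so that $\mathbf S_0=\begin{bmatrix}1&\rho\\ \rho&1\end{bmatrix}$. The matrices constructed here will be the building blocks of the general case.

### A. Nearly Orthogonal Directions

If $\rho\le1/2$, then $\mathbf S_0\succeq\frac12\mathbf I$. Lemma 2 with $\mathbf S_A=\operatorname{diag}(1,0)$ and $\mathbf S_B=\operatorname{diag}(0,1)$ gives, for $M=f(W)$,

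$$
H(W\mid\mathbf Y_R,M)\le\tfrac12H(W_A\mid\mathbf Y_R,W_B)+\tfrac12H(W_B\mid\mathbf Y_R,W_A)+\phi .
$$

For a PNC scheme, the right side and $H(M\mid\mathbf Y_R)$ are $o(T)$. A relay that decodes any network function is therefore left with only $o(T)$ uncertainty about both messages.

### B. Arbitrary Directions

For larger $\rho$ we will use Lemma 2 twice, in such a way that the unknown single-user terms cancel. This requires the following matrices.

**Lemma 3.** For $0\le\rho<1$, there are $v>0$ and positive definite $2\times2$ matrices $\mathbf S_A,\mathbf S_B,\mathbf S_1$ such that:

1. $\frac12(\mathbf S_A+\mathbf S_B)\preceq\mathbf S_0$;
2. $\mathbf S_1$ dominates each of $\mathbf S_0$, $\mathbf S_A$, $\mathbf S_B$ and $\frac v2\mathbf I$;
3. the $(2,2)$ entry of $\mathbf S_A$ and the $(1,1)$ entry of $\mathbf S_B$ equal $v$;
4. $\log(|\mathbf S_1|/|\mathbf S_m|)=g(\rho)$ for $m\in\{A,B\}$.

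*Proof.* Identify a matrix with its quadratic form in $(a,b)$. Put

$$
\sigma=a+b,\qquad\delta=\frac{a-b}2,\qquad p=\frac{1+\rho}2,\qquad\gamma=2(1-\rho).\tag{4}
$$

This change of variables preserves determinants. We have

$$
\mathbf S_0=p|\sigma|^2+\gamma|\delta|^2,\qquad \tfrac12\mathbf I=\tfrac14|\sigma|^2+|\delta|^2 .
$$

For $\rho<4/5$, take $v=1$, $\mathbf S_A=\mathbf S_B=\mathbf S_0$ and $\mathbf S_1=p|\sigma|^2+\max\{\gamma,1\}|\delta|^2$. All four properties are immediate.

For $\rho\ge4/5$, we have $\gamma\le4p/9$. Take $v=2p/3$ and

$$
\mathbf S_A=v|\sigma|^2+\gamma|a|^2,\qquad
\mathbf S_B=v|\sigma|^2+\gamma|b|^2,\qquad
\mathbf S_1=p|\sigma|^2+v|\delta|^2 .
$$

The average of $\mathbf S_A$ and $\mathbf S_B$ is $(v+\gamma/4)|\sigma|^2+\gamma|\delta|^2$, which gives property 1. By the Cauchy–Schwarz inequality,

$$
\gamma\Big|\delta\pm\frac\sigma2\Big|^2\le\gamma\Big(\frac1v+\frac1{4(p-v)}\Big)\big(v|\delta|^2+(p-v)|\sigma|^2\big).\tag{5}
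$$

The prefactor is $9\gamma/(4p)\le1$, so $\mathbf S_m\preceq\mathbf S_1$. The rest of property 2 follows from $\gamma\le v\le p$. Property 3 is clear. Finally, $|\mathbf S_1|/|\mathbf S_m|=pv/(v\gamma)=p/\gamma$. ∎

## IV. An Equivocation Bound for MIMO TWRCs

### A. The Bound

**Theorem 1.** Let $\rho_1<1$. For any codebooks, any $T$ and any function $M=f(W)$,

$$
H(W\mid\mathbf Y_R)\le T\sum_ig(\rho_i)+2H(M\mid\mathbf Y_R)+2\phi .
$$

*Proof.* Pair the $i$th coordinate of user $A$ with the $i$th coordinate of user $B$. If $r_A\ne r_B$, give each unpaired coordinate a partner on which the other user sends zero and the relay observes fresh noise. Such a pair has $\rho=0$, and adding it changes no entropy of the messages.

Now $\mathbf S_0$ is a direct sum of $2\times2$ blocks. Let $\mathbf S_A,\mathbf S_B,\mathbf S_1$ be the direct sums of the corresponding matrices of Lemma 3. Put $\mathbf V=\operatorname{diag}(v_i)$ and

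$$
\psi_m=H(W_m\mid\mathbf V^{1/2}\mathbf G_m\mathbf X_m+\mathbf Z),\qquad\bar\psi=\tfrac12(\psi_A+\psi_B),
$$

with fresh noise. By property 3 and the independence of the messages, $H(W_B\mid W_A,\mathbf Y_{\mathbf S_A})=\psi_B$, and likewise with $A$ and $B$ exchanged. The chain rule and (3) then give

$$
\frac12\sum_mH(W_m\mid\mathbf Y_{\mathbf S_m})=\frac12\sum_m\Psi(\mathbf S_m)-\bar\psi
\le\Psi(\mathbf S_1)-\bar\psi+T\log\frac{|\mathbf S_1|}{|\mathbf S_A|}.\tag{6}
$$

For every $\mathbf S\succeq\mathbf S_0$, we have $\Psi(\mathbf S)\le H(M\mid\mathbf Y_R)+H(W\mid\mathbf Y_{\mathbf S},M)$. At $\mathbf S_0$, Lemma 2, (6) and properties 1 and 4 yield

$$
\Psi(\mathbf S_0)\le\Psi(\mathbf S_1)-\bar\psi+T\sum_ig(\rho_i)+H(M\mid\mathbf Y_R)+\phi.\tag{7}
$$

By property 2, $\mathbf S_1$ dominates $\mathbf S_0$ and also the average of $\operatorname{diag}(\mathbf V,\mathbf 0)$ and $\operatorname{diag}(\mathbf 0,\mathbf V)$. A second use of Lemma 2 yields

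$$
\Psi(\mathbf S_1)\le\bar\psi+H(M\mid\mathbf Y_R)+\phi.\tag{8}
$$

Substituting (8) into (7) proves the theorem. ∎

**Corollary 1.** If $\rho_1<1$, then at all powers $C^{PNC}\le C^{MAC}+\sum_ig(\rho_i)$.

*Proof.* We have $H(W)\le TC^{MAC}+H(W\mid\mathbf Y_R)$. Since $M$ takes no more values than $W$, Fano's inequality makes both $H(M\mid\mathbf Y_R)$ and $\phi$ of order $o(T)$. ∎

*Remark 1.* Only the auxiliary matrices are block diagonal. The codes and the network function may couple all spatial directions arbitrarily.

### B. Complete Decoding versus PNC

**Theorem 2.** If all principal angles are at least $60^\circ$, then at all powers the PNC-achievable region has the MAC capacity region as its closure. If some angle is smaller than $60^\circ$, then there is $c>0$ such that $C^{PNC}\ge C^{MAC}+c$ at all sufficiently high SNRs.

In the first case, Theorem 1 gives $H(W\mid\mathbf Y_R)=o(T)$. This is the only consequence of reliable decoding that the usual MAC converse needs, so the first statement follows. The second is proved in Appendix A.

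*Remark 2.* If $1/2<\rho_1\le3/5$, the rate in (2) is that of complete decoding, and Theorem 2 shows that it can be beaten. Any theorem on the optimality of space division must therefore exclude some interval of angles.

## V. Asymptotic Sum-Rate Analysis

### A. The High-SNR Sum Capacity of PNC

Let $\Delta^{LB}$ be obtained from $\Delta^{SD}$ by replacing the $i$th term with $\log\frac2{1+\rho_i}$ whenever $\frac12<\rho_i<\frac45$. Clearly $\Delta^{LB}\ge\frac12\Delta^{SD}$.

**Theorem 3.** For every antenna configuration and every channel,

$$
\Delta^{LB}-o(1)\le C_A+C_B-C^{PNC}\le\Delta^{SD}+o(1).
$$

In particular, if no $\rho_i$ lies in $(\frac12,\frac45)$, then

$$
C^{PNC}=C_A+C_B-\Delta^{SD}+o(1).
$$

*Proof.* The right inequality is (2). For the left, suppose first that $\rho_1<1$. For input covariances $\mathbf Q_m$, the MAC sum rate is

$$
\log|\mathbf S_0|+\log\big|\mathbf S_0^{-1}+\operatorname{diag}(\mathbf G_A\mathbf Q_A\mathbf G_A^\dagger,\mathbf G_B\mathbf Q_B\mathbf G_B^\dagger)\big| .
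$$

Bound $\mathbf S_0^{-1}$ by $c\mathbf I$. For any fixed $c>0$, the maximum of $\log|c\mathbf I+\mathbf G_m\mathbf Q_m\mathbf G_m^\dagger|$ is

$$
r_m\log(P_m/r_m)+\log|\mathbf G_m\mathbf G_m^\dagger|+o(1)=C_m+o(1).
$$

Since $|\mathbf S_0|=\prod_i(1-\rho_i^2)$, the definition (1) gives

$$
C^{MAC}+\sum_ig(\rho_i)\le C_A+C_B-\Delta^{LB}+o(1).\tag{9}
$$

Corollary 1 completes this case.

For each pair with $\rho_i=1$, give the relay two more antennas. They observe the two coordinates of the pair with gain $\sqrt\varepsilon$ in fresh noise. The cosine of the pair becomes $1/(1+\varepsilon)$, and the other cosines are unchanged. Each $C_m$ grows by at most $r_m\log(1+\varepsilon)$, and $\Delta^{LB}$ does not decrease. Apply (9) to this stronger channel, let $P\to\infty$, and then let $\varepsilon\to0$. ∎

### B. Large-System Analysis

Consider i.i.d. Rayleigh channel matrices with $n_A/n_R$ and $n_B/n_R$ tending to $\eta\in(0,1)$.

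**Corollary 2.** If $\min\{\eta,1-\eta\}\le(2-\sqrt3)/4\approx0.067$, then $(\Delta^{SD}-\Delta^{LB})/n_R\to0$ in mean. Thus the large-system gap computed for space division in [6, Theorem 4] is the smallest possible for PNC.

*Proof.* By [6, Lemma 1], the limiting distribution of the $\rho_i$ is supported on $[0,2\sqrt{\eta(1-\eta)}]\cup\{1\}$, which lies in $[0,\frac12]\cup\{1\}$. Each term of $\Delta^{SD}-\Delta^{LB}$ is the same bounded function of $\rho_i$. This function vanishes and is continuous at every point of that set. ∎

## VI. Sum Capacity with Unrestricted Relaying

### A. The Cost of Forwarding Noise

An unrestricted relay may send something that depends on its noise. The next theorem limits what this can gain. Its proof is in Appendix B.

**Theorem 4.** Suppose that every $\rho_i$ lies in $[0,\frac12)\cup(\frac45,1)$. There is a finite $\kappa$, depending only on the angles, such that for any codebooks and any Markov chain $W-\mathbf Y_R-M$,

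$$
H(W\mid\mathbf Y_R)\le T\sum_ig(\rho_i)+\kappa\,I(M;\mathbf Y_R\mid W)+2\phi .
$$

If each angle is at most $10^\circ$ or at least $75^\circ$, one can take $\kappa=0.99$.

### B. Capacity Results

Put

$$
D_A=\log|\mathbf I+\mathbf H_{RB}\mathbf Q_R\mathbf H_{RB}^\dagger|,\qquad D_B=\log|\mathbf I+\mathbf H_{RA}\mathbf Q_R\mathbf H_{RA}^\dagger|,
$$

where $\mathbf Q_R$ maximizes $D=D_A+D_B$ subject to $\operatorname{tr}\mathbf Q_R\le P_R$.

**Theorem 5.**

(a) Under the hypothesis of Theorem 4, let $U=C^{MAC}+\sum_ig(\rho_i)$. At any powers for which $\kappa D\le U$,

$$
C^{TW}\le\frac{UD}{U+D}.
$$

Equality holds if $\rho_1<1/2$ and the pair $\frac UD(D_A,D_B)$ lies in the MAC capacity region.

(b) Let $n_A=n_B$, and let each angle lie in $[0^\circ,10^\circ]\cup[75^\circ,90^\circ]$. Suppose that the channel is balanced, in the sense that

$$
|(C_A-C_B)-(D_A-D_B)|\le\Delta^{CD}+o(1),\qquad\Delta^{CD}=\sum_{i:\rho_i<1/2}\log\frac1{1-\rho_i^2}.\tag{10}
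$$

Then space division is asymptotically optimal, and

$$
C^{TW}=\tfrac14\big(C_A+C_B+D-\Delta^{SD}\big)+o(1).
$$

*Proof.* Take a reliable code sequence with sum rate $R$ and length $N=T+T'$. Let $M=(\mathbf Y_A,\mathbf Y_B)$ and $L=I(M;\mathbf Y_R\mid W)$. Fano's inequality gives $\phi=o(N)$, so Theorem 4 yields

$$
NR\le TU+\kappa L+o(N).\tag{11}
$$

On the downlink,

$$
I(\mathbf X_R;\mathbf Y_B)\ge I(\mathbf X_R;\mathbf Y_B\mid W_B)=I(W_A;\mathbf Y_B\mid W_B)+I(\mathbf X_R;\mathbf Y_B\mid W),
$$

and likewise for $\mathbf Y_A$. The two outputs are independent given $\mathbf X_R$, so $L\le\sum_mI(\mathbf X_R;\mathbf Y_m\mid W)$. Also $\sum_mI(\mathbf X_R;\mathbf Y_m)\le T'D$. Adding the two downlink inequalities and using Fano's inequality, we obtain

$$
NR+L\le T'D+o(N).\tag{12}
$$

Multiply (11) by $D$ and (12) by $U$, and add. Since $\kappa D\le U$, the terms in $L$ can be dropped. This proves the bound in (a).

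For achievability, the relay assigns an independent Gaussian codeword of covariance $\mathbf Q_R$ to each value of its decoded function. A user who knows its own message has only as many candidates as the other user has messages. The downlink therefore supports $(D_A,D_B)$, as in [6, Theorem 2]. Complete decoding with uplink time fraction $D/(U+D)$ gives the equality in (a).

For (b), remove any zero angles as in the proof of Theorem 3. With $r=r_A=r_B$, both $U$ and $D$ equal $2r\log P+O(1)$. Hence $0.99D\le U$ for large $P$. Part (a), the inequality $UD/(U+D)\le(U+D)/4$ and (9) prove the converse.

By [6, Theorem 2 and Appendix B], space division achieves the uplink rates

$$
R_m'=C_m-\sum_{i:\rho_i>4/5}\log\frac2{1+\rho_i}-d_m-o(1)
$$

for any $d_A,d_B\ge0$ with sum $\Delta^{CD}$. By (10), we can choose them so that $R_A'-R_B'=D_A-D_B+o(1)$. These differences are bounded. Put $U'=R_A'+R_B'$ and use the uplink time fraction $\tau=D/(U'+D)$, which tends to $1/2$. Then $\tau R_m'=(1-\tau)D_m+o(1)$ for both users, so the sum rate is $U'D/(U'+D)-o(1)$. Since $U'-D=O(1)$, this equals $(U'+D)/4-o(1)$. ∎

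Condition (10) holds for every channel that is symmetric in the two users. On other channels, $C_A-C_B$ can be adjusted through the ratio $P_A/P_B$.

**Corollary 3.** Consider single-antenna users with unit-norm reciprocal channels at an angle of at least $75^\circ$, and let all three powers equal $P$. For every $P>0$,

$$
\frac1{C^{TW}}=\frac1{\log\big(1+2P+(1-\rho^2)P^2\big)}+\frac1{2\log\big(1+\frac{1+\rho}2P\big)} .
$$

*Proof.* The first denominator is $U=C^{MAC}$. The largest eigenvalue of $\mathbf S_0$ is $1+\rho$, so concavity of the logarithm bounds $D$ by the second denominator. Beamforming along the bisector attains it with $D_A=D_B$. Comparing coefficients of $P$ and $P^2$ shows that $D\le U$. The pair $(U/2,U/2)$ lies in the MAC region, so Theorem 5(a) applies. ∎

The cut-set bound has $2\log(1+P)$ in place of the first denominator. On these channels it is thus loose at every SNR when $\rho>0$.

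*Remark 3.* With equal slots, (11) and (12) give $R\le(U+\kappa D)/(2+2\kappa)$. For all angles covered by Theorem 4, the downlink cut-set value $D/2$ is therefore attainable only if $D\le U$.

## VII. Numerical Results

The table evaluates the bounds of Theorem 3 for one pair of directions. Entries are in bits and are halved to match the normalization of [6].

| Angle | $30^\circ$ | $\arccos\frac45$ | $45^\circ$ | $\arccos\frac35$ | $60^\circ$ | $75^\circ$ |
|---|---|---|---|---|---|---|
| Gap of space division | 0.100 | 0.152 | 0.228 | 0.322 | 0.208 | 0.050 |
| Gap that no PNC scheme avoids | 0.100 | 0.152 | 0.114 | 0.161 | 0.208 | 0.050 |

In the large system with $\eta=1/2$, the angles are uniformly distributed, and space division loses about $0.053$ bit per relay antenna [6]. Numerical integration of $\Delta^{LB}$ shows that at least $0.039$ bit of this is unavoidable for PNC.

## VIII. Conclusion

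We have shown that space division is an optimal PNC scheme at high SNR whenever no principal angle lies between $\arccos\frac45$ and $60^\circ$. We have also shown that $60^\circ$ is exactly the angle below which PNC can improve on complete decoding. Under narrower conditions, the same rates give the sum capacity with an unrestricted relay.

Several questions remain open. Inside the excluded interval, we have determined the gap only within a factor of two, and we do not expect the endpoint $4/5$ to be sharp. We have not found the capacity with fixed slots and a downlink that has rate to spare. Nor have we treated protocols in which the users adapt to earlier downlink signals.

## Appendix A: Proof of Theorem 2

Let $\rho_1>1/2$. Each user sends the sum of a Gaussian layer and a binary layer. The binary symbol $B_m\in\{0,1\}$ is sent so that it arrives as $\beta B_m\mathbf u_m$, where $\mathbf u_m$ is the first column of $\mathbf U_m$ and $\beta$ is a constant. The binary layers use a common random linear code with independent uniform dithers. For a single channel use, put

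$$
\mathbf y_0=\beta(B_A\mathbf u_A+B_B\mathbf u_B)+\mathbf z,\qquad B_\oplus=B_A\oplus B_B .
$$

The relay first decodes both Gaussian layers and treats $\mathbf y_0$ as noise. Averaged over the dithers, this noise is i.i.d. The binary layers take bounded power, and adding them cannot decrease the output entropy. The Gaussian layers thus achieve a sum rate of at least

$$
C^{MAC}-o(1)+h(\mathbf z)-h(\mathbf y_0)=C^{MAC}-I(B_A,B_B;\mathbf y_0)-o(1).
$$

The relay cancels them and decodes the modulo-two sum of the binary messages. The channel from $B_\oplus$ to $\mathbf y_0$ is memoryless, so random coset codes achieve the rate $I(B_\oplus;\mathbf y_0)$ for each user. Up to $o(1)$, the total rate exceeds $C^{MAC}$ by at least

$$
2I(B_\oplus;\mathbf y_0)-I(B_A,B_B;\mathbf y_0)=H(B_A\mid B_\oplus,\mathbf y_0)-H(B_\oplus\mid\mathbf y_0).\tag{13}
$$

Let $Q$ be the Gaussian tail function and $h_2$ the binary entropy function. Signal points with different values of $B_\oplus$ are at distance $\beta$. Fano's inequality gives

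$$
H(B_\oplus\mid\mathbf y_0)\le h_2\big(2Q(\beta/\sqrt2)\big)
$$

for large $\beta$. The two points with $B_\oplus=1$ are at distance $\beta\sqrt{2-2\rho_1}$. Since $h_2(x)\ge2x\log2$ on $[0,\frac12]$,

$$
H(B_A\mid B_\oplus,\mathbf y_0)\ge Q\big(\beta\sqrt{1-\rho_1}\big)\log2 .
$$

As $\beta\to\infty$, these two bounds decay with exponents $\beta^2/4$ and $(1-\rho_1)\beta^2/2$, respectively. The second exponent is smaller, so (13) is positive for a large fixed $\beta$. ∎

## Appendix B: Proof of Theorem 4

The noise at the relay is no longer independent of $M$. We replace parts of it by fresh noise and account for the cost. We use three standard inequalities, in which $\mathsf G$ is the standard Gaussian law on $\mathbb C^n$.

- *Donsker–Varadhan:* $E_\mu F\le\mathrm{KL}(\mu\|\mathsf G)+\log E_{\mathsf G}e^F$.
- *Reverse hypercontractivity* [15]: let $O_rf(\mathbf z)=Ef(r\mathbf z+\sqrt{1-r^2}\,\mathbf z')$ with $\mathbf z'\sim\mathsf G$. If $f\ge0$, $s_2<s_1<1$ and $r^2\le(1-s_1)/(1-s_2)$, then $\|O_rf\|_{s_2}\ge\|f\|_{s_1}$. The norms are taken under $\mathsf G$, and $\|f\|_0=\exp E\log f$.
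- *Talagrand* [16]: every law $\mu$ has a coupling with $\mathsf G$ whose mean squared distance is at most $\mathrm{KL}(\mu\|\mathsf G)$.

### A. Replacing Noise

The case $\alpha>1$ of the next lemma adapts an argument of [11].

**Lemma 4.** Let $\mathbf u=\mathbf u(W)\in\mathbb C^n$, and let $\mathbf z$ be standard and independent of $W$. Let $\ell=I(\mathbf z;W,J)<\infty$, and let $\tilde{\mathbf z}$ be fresh. For $0<\alpha\ne1$,

$$
H(W\mid\mathbf u+\mathbf z,J)\le H(W\mid\sqrt\alpha\,\mathbf u+\tilde{\mathbf z},J)+n\max\{\log\alpha,0\}+\frac{\min\{\alpha,1\}}{|1-\alpha|}\,\ell .
$$

*Proof.* Note that $\ell$ is the average divergence from $\mathsf G$ of the law of $\mathbf z$ given $(W,J)$.

Suppose $\alpha<1$, and put $r=\sqrt\alpha$ and $s=(1-\alpha)/\alpha$. Let $q(w\mid\mathbf y,j)$ be the posterior of $W$ given $(r\mathbf u+\tilde{\mathbf z},J)$. Then

$$
\bar q(w\mid\mathbf y,j)=E\,q(w\mid r\mathbf y+\sqrt{1-r^2}\,\mathbf z',j)
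$$

is also a probability distribution on $w$. For fixed $(w,j)$, set $f(\cdot)=q(w\mid r\mathbf u(w)+\cdot\,,j)$, so that $\bar q(w\mid\mathbf u(w)+\cdot\,,j)=O_rf$. Reverse hypercontractivity with $(s_1,s_2)=(0,-s)$ gives $\log E_{\mathsf G}(O_rf)^{-s}\le-sE_{\mathsf G}\log f$. Apply Donsker–Varadhan to $F=-s\log O_rf$ and average over $(W,J)$:

$$
E[-\log\bar q(W\mid\mathbf u+\mathbf z,J)]\le\ell/s+H(W\mid r\mathbf u+\tilde{\mathbf z},J).
$$

The left side is at least $H(W\mid\mathbf u+\mathbf z,J)$, which proves this case.

Suppose $\alpha>1$, and put $r=\alpha^{-1/2}$ and $s=1-r^2$. Let $q(\cdot\mid j)$ be the density of $\mathbf u+\mathbf z$ given $J=j$, and let $\bar q$ be its convolution with $\mathcal N_c(\mathbf 0,s\mathbf I)$. Set $f(\cdot)=q(\mathbf u(w)+\cdot\mid j)$, so that $O_rf(\mathbf z)=\bar q(\mathbf u(w)+r\mathbf z\mid j)$. With $(s_1,s_2)=(s,0)$, we get $\log E_{\mathsf G}f^s\le sE_{\mathsf G}\log O_rf$. Apply Donsker–Varadhan to $F=s\log f$ and average:

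$$
-h(\mathbf u+\mathbf z\mid J)\le\ell/s+E\log\bar q(\mathbf u+r\tilde{\mathbf z}\mid J)\le\ell/s-h(\mathbf u+r\tilde{\mathbf z}\mid J).
$$

The claim now follows from $1/s-1=1/(\alpha-1)$ and the identities

$$
\begin{aligned}
H(W\mid\mathbf u+\mathbf z,J)&=H(W\mid J)-h(\mathbf u+\mathbf z\mid J)+h(\mathbf z)-\ell,\\
H(W\mid\mathbf u+r\tilde{\mathbf z},J)&=H(W\mid J)-h(\mathbf u+r\tilde{\mathbf z}\mid J)+h(\mathbf z)-n\log\alpha.\qquad∎
\end{aligned}
$$

### B. Coordinates and Parameters

We may assume that $L=I(M;\mathbf Y_R\mid W)$ is finite. Pair the coordinates as in Theorem 1. Let $\mathcal C$ be the set of pairs with $\rho<1/2$, and $\mathcal P$ the set of the $k$ pairs with $\rho>4/5$. We suppress the pair index, write $a,b\in\mathbb C^T$ for the two rows of $\mathbf X$ in a pair, and use (4).

Project $\mathbf Y_R$ on the normalized sum and difference of the two directions of each pair. These directions are orthonormal, and they give the sufficient statistics

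$$
\begin{aligned}
&Y_\pm=\sqrt{1\pm\rho}\;x_\pm+Z_\pm,\quad x_\pm=(a\pm b)/\sqrt2,&&\text{on }\mathcal C,\\
&Y_\sigma=\sqrt p\,\sigma+Z_\sigma,\quad Y_\delta=\sqrt\gamma\,\delta+Z_\delta,&&\text{on }\mathcal P .
\end{aligned}
$$

Let $Y_{\mathcal C}$ and $Z_{\mathcal C}$ collect all the $Y_\pm$ and $Z_\pm$. In information quantities, the symbols with subscript $\sigma$ or $\delta$ collect all pairs in $\mathcal P$. Define

$$
\ell_{\mathcal C}=I(Z_{\mathcal C};M\mid W),\quad
\ell_\sigma=I(Z_\sigma;M\mid W,Z_{\mathcal C}),\quad
\ell_\delta=I(Z_\delta;M\mid W,Z_{\mathcal C},Z_\sigma).
$$

Their sum is at most $L$.

Choose $0<\nu_1<\nu\le2/3$ and $\alpha>1$ such that

$$
\alpha\Big(\frac1{\nu_1}+\frac1{4(1-\nu)}\Big)\le\frac p\gamma\quad\text{on }\mathcal P.\tag{14}
$$

This is possible because $p/\gamma>9/4$, and the left side tends to $9/4$ as $(\nu,\nu_1,\alpha)\to(\frac23,\frac23,1)$. In particular, $\alpha\gamma\le\nu_1p$.

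On $\mathcal C$, take $v=1$ and $\mathbf S_A=\mathbf S_B=\mathbf S_1=\mathbf S_0$. On $\mathcal P$, take $v=\nu p$ and

$$
\mathbf S_A=v|\sigma|^2+\alpha\gamma|a|^2,\qquad
\mathbf S_B=v|\sigma|^2+\alpha\gamma|b|^2,\qquad
\mathbf S_1=p|\sigma|^2+\nu_1p|\delta|^2 .
$$

By (14) and Cauchy–Schwarz as in (5), $\mathbf S_m\preceq\mathbf S_1$. Define $\mathbf V$, $\psi_m$ and $\bar\psi$ from these values of $v$. Then (6) holds.

### C. The Counterpart of (7)

The Markov property gives $H(W\mid\mathbf Y_R)\le H(W\mid Y_{\mathcal C},Y_\sigma,Y_\delta,M)$. Apply Lemma 4 first to $Y_\delta$ with factor $\alpha$, and then to $Y_\sigma$ with factor $\mu=\nu+\nu_1/4<1$. In each step $J$ consists of $M$ and the other current observations, so the values of $\ell$ are $\ell_\delta$ and $\ell_\sigma$.

On $\mathcal P$, the noise is now fresh and the SNR matrix is $\mu p|\sigma|^2+\alpha\gamma|\delta|^2$. This dominates $\frac12(\mathbf S_A+\mathbf S_B)$. Apply Lemma 2 to these coordinates with $J=Y_{\mathcal C}$. On its right side $M$ is absent from the two entropies, and the observations, including $Y_{\mathcal C}$, are equivalent to $\mathbf Y_{\mathbf S_m}$. Hence (6) gives

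$$
H(W\mid\mathbf Y_R)\le\Psi(\mathbf S_1)-\bar\psi+\phi+kT\log\alpha+T\sum_{\mathcal P}\log\frac{\nu_1p}{\nu\alpha\gamma}+\frac{\ell_\delta}{\alpha-1}+\frac{\mu\,\ell_\sigma}{1-\mu}.\tag{15}
$$

### D. The Counterpart of (8)

Give the relay an extra observation of each $\delta$, at SNR $\nu_1p-\gamma$ in fresh noise. Combining it with $Y_\delta$ gives the sufficient statistic $Y_\delta'=\sqrt{\nu_1p}\,\delta+Z_\delta'$. By the Markov property,

$$
\Psi(\mathbf S_1)\le H(W\mid Y_{\mathcal C},Y_\sigma,Y_\delta',M).
$$

By data processing, $I(Z_\delta';W,M,Z_{\mathcal C},Z_\sigma)\le\ell_\delta$. Apply Lemma 4 to $Y_\delta'$ with factor $\nu/\nu_1$, and then to $Y_\sigma$ with factor $\nu$:

$$
\Psi(\mathbf S_1)\le H(W\mid Y_{\mathcal C},\tilde Y,M)+kT\log\frac\nu{\nu_1}+\frac{\nu_1\ell_\delta}{\nu-\nu_1}+\frac{\nu\,\ell_\sigma}{1-\nu}.\tag{16}
$$

Here $\tilde Y$ consists of $\sqrt v\,\sigma+\tilde Z_\sigma$ and $\sqrt v\,\delta+\tilde Z_\delta$ on $\mathcal P$, with fresh noise.

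It remains to treat $Y_{\mathcal C}$. Choose $t\in(0,1]$, and for each pair in $\mathcal C$ choose $c_\pm\ge0$ with $c_+^2+c_-^2=2$, such that

$$
\xi_\pm=\sqrt{1\pm\rho}\,\big((1-t)c_\pm+\sqrt2\,t\big)>1 .
$$

The choice $t=1$ always works, since $\rho<1/2$. Let $\kappa_{\mathcal C}$ be the largest of the numbers $t^2/(\xi_\pm-1)$, or zero if $\mathcal C$ is empty.

**Lemma 5.** $H(W\mid Y_{\mathcal C},\tilde Y,M)\le\bar\psi+\phi+\kappa_{\mathcal C}\ell_{\mathcal C}$.

*Proof.* Apply Talagrand's inequality conditionally on $(W,M)$. We obtain a standard $\tilde Z_{\mathcal C}$, independent of $(W,M)$, with $E\|Z_{\mathcal C}-\tilde Z_{\mathcal C}\|^2\le\ell_{\mathcal C}$. We keep $(\tilde Z_\sigma,\tilde Z_\delta)$ independent of all of these variables.

In this proof, $a,b,\sigma,\delta,x_\pm$ refer to the difference $\mathbf X(w)-\mathbf X(W)$ for a candidate message pair $w$. Let $\Lambda(x,z)=2\operatorname{Re}\langle x,z\rangle-\|x\|^2$, the Gaussian log-likelihood ratio. For weights $\pi$ and an exponent $\Gamma$, put

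$$
F(\pi,\Gamma)=E\log\sum_w\frac{\pi(w)}{\pi(W)}e^{\Gamma(w)} .
$$

We use the three weights

$$
\pi_A=\Pr(w_A)\Pr(w_B\mid w_A,M),\quad\pi_B=\Pr(w_B)\Pr(w_A\mid w_B,M),\quad\pi_0=\Pr(w\mid M),
$$

where conditional laws given null events are chosen arbitrarily. With $N_A=(c_+Z_++c_-Z_-)/\sqrt2$ and $N_B=(c_+Z_+-c_-Z_-)/\sqrt2$, the three exponents are

$$
\begin{aligned}
\Gamma_A&=\sum_{\mathcal C}\Lambda(a,N_A)+\sum_{\mathcal P}\big[\Lambda(\sqrt v\,a,\tilde Z_\delta)+\Lambda(\sqrt v\,\sigma/2,\tilde Z_\sigma)\big],\\
\Gamma_B&=\sum_{\mathcal C}\Lambda(b,N_B)+\sum_{\mathcal P}\big[\Lambda(\sqrt v\,b,-\tilde Z_\delta)+\Lambda(\sqrt v\,\sigma/2,\tilde Z_\sigma)\big],\\
\Gamma_0&=\sum_{\mathcal C,\pm}\Lambda(x_\pm/\sqrt2,\tilde Z_\pm)+\sum_{\mathcal P}\big[\Lambda(\sqrt v\,\delta,\tilde Z_\delta)+\Lambda(\sqrt v\,\sigma,\tilde Z_\sigma)\big].
\end{aligned}
$$

In $F(\pi_A,\Gamma_A)$, Jensen's inequality over $\tilde Z_\sigma$ removes the last term, whose exponential has mean one. The remaining exponent does not depend on $w_B$, so we can sum over $w_B$. The noise $(N_A,\tilde Z_\delta)$ is standard and independent of $W$. Hence

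$$
F(\pi_A,\Gamma_A)\le\psi_A+H(W_B\mid M,W_A),
$$

and likewise for $B$.

The noise in $\Gamma_0$ is independent of $(W,M)$. Thus $F(\pi_0,\Gamma_0)=H(W\mid\mathbf Y_{\mathbf S},M)$, where $\mathbf S$ equals $\frac12\mathbf I$ on $\mathcal C$ and $v(|\sigma|^2+|\delta|^2)$ on $\mathcal P$. Since $\mathbf S\succeq\frac12\operatorname{diag}(\mathbf V,\mathbf V)$, Lemma 2 gives $F(\pi_0,\Gamma_0)\le\bar\psi+\phi$.

Now let $\pi=(\pi_A\pi_B)^{(1-t)/2}\pi_0^t$ and

$$
\Gamma=\sum_{\mathcal C,\pm}\frac{\xi_\pm}{2(1\pm\rho)}\Lambda(\sqrt{1\pm\rho}\,x_\pm,Z_\pm)+\sum_{\mathcal P}\Big[\Lambda(\sqrt v\,\delta,\tilde Z_\delta)+\frac{1+t}2\Lambda(\sqrt v\,\sigma,\tilde Z_\sigma)\Big].
$$

Each term of $\Gamma$ is a multiple of the log-likelihood ratio of an available observation. The distribution on $w$ proportional to $\pi e^\Gamma$ is therefore a function of $(Y_{\mathcal C},\tilde Y,M)$. Since $\Gamma(W)=0$, its expected logarithmic loss is $F(\pi,\Gamma)$. It follows that

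$$
H(W\mid Y_{\mathcal C},\tilde Y,M)\le F(\pi,\Gamma).
$$

Subtract from $\Gamma$ the weighted sum of the three exponents. The terms on $\mathcal P$ cancel, because $\frac12(\|a\|^2+\|b\|^2)=\|\delta\|^2+\frac14\|\sigma\|^2$. What remains is

$$
\begin{aligned}
\Gamma-\frac{1-t}2(\Gamma_A+\Gamma_B)-t\Gamma_0
&=\sum_{\mathcal C,\pm}\Big[\sqrt2\,t\operatorname{Re}\langle x_\pm,Z_\pm-\tilde Z_\pm\rangle-\frac{\xi_\pm-1}2\|x_\pm\|^2\Big]\\
&\le\kappa_{\mathcal C}\|Z_{\mathcal C}-\tilde Z_{\mathcal C}\|^2 .
\end{aligned}
$$

Hölder's inequality in the sum over $w$ now gives

$$
F(\pi,\Gamma)\le\frac{1-t}2\sum_mF(\pi_m,\Gamma_m)+tF(\pi_0,\Gamma_0)+\kappa_{\mathcal C}\ell_{\mathcal C}\le\bar\psi+\phi+\kappa_{\mathcal C}\ell_{\mathcal C}.\qquad∎
$$

### E. The Constant

Combine (15), (16) and Lemma 5. The terms $\bar\psi$ cancel, and the logarithms add to $T\sum_{\mathcal P}\log(p/\gamma)=T\sum_ig(\rho_i)$. The theorem therefore holds with

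$$
\kappa=\max\Big\{\kappa_{\mathcal C},\ \ \frac\mu{1-\mu}+\frac\nu{1-\nu},\ \ \frac1{\alpha-1}+\frac{\nu_1}{\nu-\nu_1}\Big\}.
$$

For $\theta\le10^\circ$, we have $p/\gamma=\frac14\cot^2(\theta/2)>32.6$. Take $(\nu,\nu_1,\alpha)=(0.3,0.1,3.1)$. The left side of (14) is then below $32.2$, and the last two entries of the maximum are below $0.92$ and $0.98$.

For $\theta\ge75^\circ$, we have $\rho<0.259$. Take $t=1/6$ and $c_\pm=\sqrt{1\mp5\rho/4}$. Each $\xi_\pm$ is concave in $\rho$, being a positive combination of geometric means of affine functions. At $\rho=0$ both exceed $1.06$. At $\rho=0.259$ we have $\xi_+>1.033$ and $\xi_->1.0282$. Hence $\kappa_{\mathcal C}<1/(36\times0.0282)<0.99$. ∎

## References

[1] S. Zhang, S. C. Liew and P. P. Lam, "Hot topic: Physical-layer network coding," *Proc. ACM MobiCom*, 2006.

[2] W. Nam, S.-Y. Chung and Y. H. Lee, "Capacity of the Gaussian two-way relay channel to within 1/2 bit," *IEEE Trans. Inf. Theory*, 2010.

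[3] M. P. Wilson, K. Narayanan, H. D. Pfister and A. Sprintson, "Joint physical layer coding and network coding for bidirectional relaying," *IEEE Trans. Inf. Theory*, 2010.

[4] H. J. Yang, J. Chun and A. Paulraj, "Asymptotic capacity of the separated MIMO two-way relay channel," *IEEE Trans. Inf. Theory*, 2011.

[5] A. Khina, Y. Kochman and U. Erez, "Physical-layer MIMO relaying," arXiv:1102.5357.

[6] X. Yuan, T. Yang and I. B. Collings, "Multiple-input multiple-output two-way relaying: A space-division approach," arXiv:1209.3702.

[7] B. Nazer and M. Gastpar, "Compute-and-forward: Harnessing interference through structured codes," *IEEE Trans. Inf. Theory*, 2011.

[8] J. Zhu, S. H. Lim and M. Gastpar, "Communication versus computation: Duality for multiple access channels and source coding," arXiv:1707.08621.

[9] C. Xiao, Y. R. Zheng and Z. Ding, "Globally optimal linear precoders for finite alphabet signals over complex vector Gaussian channels," *IEEE Trans. Signal Process.*, 2011.

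[10] G. Reeves, H. D. Pfister and A. Dytso, "Mutual information as a function of matrix SNR for linear Gaussian channels," *Proc. IEEE ISIT*, 2018.

[11] J. Liu and A. Özgür, "Capacity upper bounds for the relay channel via reverse hypercontractivity," arXiv:1811.11303.

[12] J. Liu, R. van Handel and S. Verdú, "Beyond the blowing-up lemma: Sharp converses via reverse hypercontractivity," *Proc. IEEE ISIT*, 2017.

[13] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, 2016.

[14] T. Koike-Akino, P. Popovski and V. Tarokh, "Optimized constellations for two-way wireless relaying with physical network coding," *IEEE J. Sel. Areas Commun.*, 2009.

[15] C. Borell, "Positivity improving operators and hypercontractivity," *Math. Z.*, 1982.

[16] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, 1996.
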